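# A short proof that random quotients of hyperbolic spaces have linearly connected boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Talbott proved that, for a cobounded, non-elementary, action path-connected WPD action on a hyperbolic space, a random quotient of the space has linearly connected boundary. We give a much shorter proof. We construct one continuous self-map of the quotient that moves every point outward by a bounded amount, and we iterate it. The only small cancellation tool needed is Greendlinger's lemma, which we also prove.

## 1. Introduction

A metric space is *linearly connected* if there is a constant $\Lambda$ such that any two points $\xi,\eta$ are joined by a path of diameter at most $\Lambda\,d(\xi,\eta)$.

Let a finitely generated group $G$ act by isometries on a geodesic hyperbolic space $X$ with basepoint $o$. We use the following condition.

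> **(APC)** There are a finite set $S\subset G$ and a constant $R$ such that, for every geodesic $[x,y]$, there are $a_0,\dots,a_m\in G$ with
> $$a_{j-1}^{-1}a_j\in S,\qquad d(a_jo,[x,y])\le R,\qquad d(a_0o,x)\le R,\qquad d(a_mo,y)\le R.$$

By the Morse lemma, the *action path-connectedness* of [CT] implies (APC). Here is the main theorem of that paper, [CT, Theorem 1.1].

**Theorem 1.** *Suppose that the action is cobounded and non-elementary, has a loxodromic WPD element, and satisfies (APC). Let $\mu_1,\dots,\mu_k$, with $k\ge1$, be finitely supported admissible probability measures on $G$. Let $w_1,\dots,w_k$ be the positions at time $n$ of independent random walks with these step distributions, and put $N=\langle\langle w_1,\dots,w_k\rangle\rangle$. Then, with probability tending to $1$ as $n\to\infty$ (a.a.s.), $X/N$ is hyperbolic and $\partial(X/N)$ is linearly connected in its visual metric.*

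As usual, *admissible* means that the support generates $G$ as a semigroup. As in [CT], the constant $\Lambda$ may depend on $N$. The further results of [CT], on dimension and the Nöbeling curve, are not treated here.

**Previous work.** Random quotients of free groups have Menger curve boundary, by Champetier [Ch] and, in the density model, Dahmani–Guirardel–Przytycki [DGP]. Hyperbolicity of random quotients in the non-proper setting is due to Abbott–Berlyne–Mangioni–Ng–Rasmussen [ABMNR]. Wright [W] proved linear connectivity for boundaries of curve graphs.

The only earlier proof of Theorem 1 that I know is [CT, §§4–7]. It proves a Greendlinger lemma, passes to the modified projections of [BBFS], develops a theory of strut sequences, lifts triangles, and proves routing lemmas for geodesics in the quotient. It then uses Schottky sets to build explicit boundary points, and estimates their Gromov products with errors much smaller than the hyperbolicity constant of $X/N$.

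**What is new.** The contribution is the proof, which is simpler in three ways.

1. Greendlinger's lemma follows from two short inductions and a time reversal, using ordinary nearest-point projections (§3).
2. We never follow geodesics in $X/N$. We estimate only the distance to the orbit $No$ in $X$, directly from Greendlinger's lemma (§4). This removes modified projections, struts, triangle lifting and routing.
3. We construct no individual boundary points. Iterating one self-map of $X/N$ retracts it onto its boundary, and the required path is the image of a quasi-geodesic line (§5). No fine estimates at infinity are needed.

**What is borrowed.** Pushing a path outward across relators is Champetier's idea, also used in [CT]. That only two directions must be avoided is the "enemy prongs" observation of [CT]. Our visible axes play the role of their tight conjugates. Greendlinger lemmas of this kind appear in [De, CM, CT], and §5 is in the spirit of [BM, W].

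No lemma of [CT] is assumed. Besides standard hyperbolic geometry, we use three published facts about random walks, stated in §6. They come from the work of Maher–Tiozzo, on which [CT] also relies.

## 2. Setup

### Reduction to a Cayley graph

The hypotheses of Theorem 1 are invariant under equivariant quasi-isometries. Such maps descend to the quotients, since $d(Nx,Ny)=\inf_{g\in N}d(x,gy)$. The conclusion is also invariant: quasi-isometries of length spaces preserve hyperbolicity and induce quasisymmetries of boundaries [V], and quasisymmetries preserve linear connectivity.

By the Švarc–Milnor argument we may therefore take $X$ to be a Cayley graph of $G$ for a possibly infinite generating set. Dividing $G$ by its maximal finite normal subgroup $E(G)$ (see [DGO]) changes $X$ and $X/N$ only by quasi-isometries. So we also assume $E(G)=1$.

We identify vertices with group elements, and $o$ is the identity. Fix $\delta\ge1$ such that triangles are $\delta$-slim and Gromov products satisfy
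$$(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta .$$
Throughout, **$O(1)$ denotes a quantity bounded in terms of $X$, $S$ and $R$ alone**, and $x\approx y$ means $d(x,y)=O(1)$.

### Axes

Let $L_i$ be the minimum of $d(x,w_ix)$ over vertices $x$. Put $\ell=\min_iL_i$ and $L=\max_iL_i$. We always assume that $\ell$ is large.

For a minimizing $x$, the $\langle w_i\rangle$-translates of $[x,w_ix]$ form an edge path $\alpha:\mathbb Z\to X$ with $\alpha(t+L_i)=w_i\alpha(t)$. By minimality, its subpaths of length at most $L_i$ are geodesic.

By [BH, III.H.1.13], any edge path $c$ whose subpaths of length at most $\ell$ are geodesic satisfies
$$d(c(s),c(t))\ge0.9\,|s-t|, \tag{1}$$
and each finite subpath of $c$ is within Hausdorff distance $3\delta$ of any geodesic with the same endpoints.

The *axes* are the translates $A=g\,\alpha(\mathbb Z)$, one for each $i$ and each coset $g\langle w_i\rangle$. Write $L_A=L_i$ and $H_A=g\langle w_i\rangle g^{-1}$. The groups $H_A$ generate $N$. We use the letter $\alpha$ for a parametrization of any axis, with any origin and orientation.

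Let $\pi_A(x)$ be the set of points of $A$ nearest to $x$. For vertices or nonempty sets $Z,Z'$, put
$$d_A(Z,Z')=\operatorname{diam}\big(\pi_A(Z)\cup\pi_A(Z')\big).$$
This satisfies the triangle inequality. By minimality of $L_A$ and (1), we have $d_A(x,ax)\ge L_A$ for $a\in H_A\setminus\{1\}$.

Axes are uniformly quasiconvex, so the standard projection estimate [CDP, Ch. 10] gives a constant $C=C(\delta)$ with the following property. If $p\in\pi_A(x)$ and $q\in\pi_A(y)$, and either $d(p,q)>C$ or $y\in A$, then
$$d(x,y)\ge d(x,p)+d(p,q)+d(q,y)-C. \tag{2}$$
In particular, $d_A(x,y)\le d(x,y)+C$ always. Also, if $d(p,q)>C$, then $[x,y]$ passes within $O(1)$ of $p$ and $q$, hence of every point of the arc of $A$ between them.

### What we need from randomness

**Proposition 2.** *There is $\kappa$, depending only on $X$, such that for every $\ell_0$ and every finite set $W\subset G$ the following hold a.a.s.*

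- **(A1)** $\ell\ge\ell_0$.
- **(A2)** $\operatorname{diam}\pi_A(B)\le\ell/200$ *for all distinct axes $A,B$.*
- **(A3)** *For each $g\in W$, some axis passes within $\kappa$ of both $o$ and $g$.*

This is proved in §6. Sections 3–5 are deterministic and assume (A1)–(A3). In §4 we choose an integer $D$, large compared with the $O(1)$ terms, and it determines $W$. We then take $\ell_0$ large compared with $D$.

Put $\theta=\ell/100$.

**Lemma 3.**

(a) *If $d_A(x,y)>0.6L_A$, then $d(x,ay)<d(x,y)$ for some $a\in H_A$.*

(b) *If $A\ne B$ and $d_A(x,B)>\theta$, then $d(x,A)<d(x,B)$, and consequently $d_B(x,A)\le\theta$.*

(c) *If $d_A(x,y)>\theta$ and $d_A(x,z)>\theta$, then $d(x,A)\le(y|z)_x+C$.*

*Proof.* (a) Take $p\in\pi_A(x)$ and $q\in\pi_A(y)$ with $d(p,q)>0.6L_A$, and take $a\in H_A$ with $d(p,aq)\le L_A/2$. By (2),
$$d(x,ay)\le d(x,p)+L_A/2+d(q,y)<d(x,y).$$

(b) Take $y\in\pi_B(x)$. By (A2), $d_A(x,y)>\theta/2>C$, so (2) gives $d(x,B)=d(x,y)>d(x,A)$. If also $d_B(x,A)>\theta$, we would get the opposite inequality.

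(c) Fix $p\in\pi_A(x)$. By (2), $d(x,y)\ge d(x,p)+d(p,y)-C$, and likewise for $z$. Add these inequalities and use $d(p,y)+d(p,z)\ge d(y,z)$. ∎

## 3. Greendlinger's lemma

Call a vertex or axis $Z$ *visible from* $x$ if $d_B(x,Z)\le0.7L_B$ for every axis $B\ne Z$.

**Proposition 4.** *For every vertex $x$ and every $g\in N\setminus\{1\}$, some axis $A$ satisfies $d_A(x,gx)\ge0.9L_A$.*

*Proof.* By equivariance we may assume $x=o$.

First, $N$ is generated by the groups $H_A$ with $A$ visible from $o$. Indeed, suppose $d_B(o,A)>0.7L_B$ with $B\ne A$. Then $d(o,B)<d(o,A)$ by Lemma 3(b). For $y\in\pi_A(o)$, (A2) gives $d_B(o,y)>0.6L_B$, so Lemma 3(a) gives $b\in H_B$ with $d(o,bA)<d(o,A)$. Since $H_A=b^{-1}H_{bA}b$, the assertion follows by induction on $d(o,A)$.

Write $g=b_1\cdots b_m$, where $b_j\in H_{B_j}$, each $B_j$ is visible from $o$, and $m$ is minimal. Put
$$y_0=o,\qquad y_j=b_1\cdots b_j,\qquad A_j=y_{j-1}B_j=y_jB_j .$$
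Then $A_j$ is visible from both $y_{j-1}$ and $y_j$, and $d_{A_j}(y_{j-1},y_j)\ge L_{A_j}$.

The axes $A_j$ are distinct. For if $A_i=A_j$ with $i<j$, then $B_i=cB_j$ for $c=b_{i+1}\cdots b_{j-1}$. Hence $b_icb_j\in H_{B_i}c$, which shortens the product.

Call step $j$ *up* if $d_{A_j}(o,y_{j-1})\le4\theta$, *down* if $d_{A_j}(o,y_j)\le4\theta$, and *flat* otherwise.

**Claim 1.** *Suppose that steps $i+1,\dots,j$ are flat. Let $B$ be an axis different from $A_{i+1},\dots,A_j$ and no farther from $o$ than any of them. Then $d_B(y_i,y_j)\le2\theta$.*

We induct on $j-i$, the case $j=i$ being clear. Let $A_s$ be nearest to $o$ among $A_{i+1},\dots,A_j$. By induction and Lemma 3(b),
$$d_{A_s}(y_i,y_{s-1})\le2\theta,\qquad d_{A_s}(y_s,y_j)\le2\theta,\qquad d_{A_s}(o,B)\le\theta .$$
Since step $s$ is flat, both $d_{A_s}(y_i,B)$ and $d_{A_s}(y_j,B)$ exceed $\theta$. By Lemma 3(b), both $d_B(y_i,A_s)$ and $d_B(y_j,A_s)$ are at most $\theta$. The claim follows.

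**Claim 2.** *Suppose that $i\le j$, step $i$ is up, and steps $i+1,\dots,j$ are flat. Then $d_{A_i}(o,y_j)\ge0.9L_{A_i}$. If $j<m$, then also $d(o,A_i)<d(o,A_{j+1})$.*

By induction on $j$, the axes $A_{i+1},\dots,A_j$ are farther from $o$ than $A_i$. So Claim 1 applies with $B=A_i$ and gives
$$d_{A_i}(o,y_j)\ge L_{A_i}-4\theta-2\theta\ge0.9L_{A_i}.$$
Since $A_{j+1}$ is visible from $y_j$, we get $d_{A_i}(o,A_{j+1})\ge0.2L_{A_i}>\theta$. Lemma 3(b) now proves the claim.

Step $1$ is up. Let $i$ be the last up step. Suppose that some later step is down, and let $j$ be the first such step. Claim 2 gives $d(o,A_i)<d(o,A_j)$. But the proofs of both claims apply equally to the reversed sequence $y_m,\dots,y_0$, with the same point $o$, and reversal exchanges up and down. This gives $d(o,A_j)<d(o,A_i)$, a contradiction.

So all steps after $i$ are flat, and Claim 2 with $j=m$ finishes the proof. ∎

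In particular, nontrivial elements of $N$ move every vertex a long way, so $X\to Y:=X/N$ is a covering of graphs. Write $\bar x$ for the image of $x$.

**Corollary 5.** *$Y$ is hyperbolic.*

*Proof.* We show that every nonconstant edge loop in $Y$ has a non-geodesic subpath of length at most $L$. Repeatedly shortening such subpaths then gives a linear isoperimetric inequality with cells of perimeter at most $2L$, which implies hyperbolicity [BH, III.H.2.9].

Suppose that a loop has no such subpath. It lifts to a path $c$ from $x$ to $gx$, with $g\in N$, that satisfies (1). So $g\ne1$. By Proposition 4 and (2), $c$ passes within $O(1)$ of two points $\alpha(0)$ and $\alpha(\lceil0.6L_A\rceil)$ of some axis $A$.

By (1), the corresponding subpath of $c$ has length between $0.6L_A-O(1)$ and $L_A$. In $Y$ its endpoints are at most $0.4L_A+O(1)$ apart, since $\alpha(0)$ and $\alpha(L_A)$ have the same image. This is a contradiction. ∎

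## 4. Pushing outward

Define the *height* $h(x)=d(x,N)=d_Y(\bar o,\bar x)$. It is a $1$-Lipschitz function on both $X$ and $Y$.

Fix four distinct points of $\partial X$, and truncate geodesics from $o$ to vertices converging to them. This gives a constant $K=O(1)$ and, for every integer $D>K$, a set $F$ of four vertices with
$$d(o,f)=D,\qquad (f|f')_o\le K\qquad\text{for distinct }f,f'\in F.$$
We use (A3) with $W=F^{-1}SF$.

Call $u\in xF$ *outward at $x$* if $(y|u)_x\le K+2\delta$ for every $y\in N$ visible from $x$. For such $u$ and $y$,
$$d(y,u)\ge d(y,x)+D-O(1). \tag{3}$$

**Lemma 6.** *At every vertex $x$ there are at least two outward points. Each outward point $u$ satisfies $h(u)\ge h(x)+D-O(1)$, and hence $h\ge h(x)-O(1)$ on $[x,u]$.*

*Proof.* Suppose that three points $u_1,u_2,u_3\in xF$ are not outward. Choose $y_i\in N$ visible from $x$ with $(y_i|u_i)_x>K+2\delta$. For $i\ne j$, hyperbolicity and $(u_i|u_j)_x\le K$ give
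$$(y_i|y_j)_x\le K+2\delta<d(x,y_i).$$
So $y_i\ne y_j$, and Proposition 4 gives an axis $A_{ij}$ with $d_{A_{ij}}(y_i,y_j)\ge0.9L_{A_{ij}}$. By visibility,
$$d_{A_{ij}}(x,y_i)\ge0.2L_{A_{ij}},\qquad d_{A_{ij}}(x,y_j)\ge0.2L_{A_{ij}}. \tag{4}$$
Thus $d(x,A_{ij})=O(1)$ by Lemma 3(c).

Suppose $A_{12}\ne A_{13}$. By Lemma 3(b) and symmetry, we may assume $d_{A_{12}}(y_1,A_{13})\le\theta$. Since $x$ is within $O(1)$ of $A_{13}$, this gives $d_{A_{12}}(y_1,x)\le\theta+O(1)$, contrary to (4). The same argument applies to the other pairs, so the three axes are a single axis $A$.

Choose $\alpha(0)\in\pi_A(x)$ and $\alpha(t_i)\in\pi_A(y_i)$. Visibility and (1) give $|t_i|\le0.8L_A$. Two of the three numbers $t_i$ lie on the same side of $0$. For that pair,
$$d_A(y_i,y_j)\le0.8L_A+2C<0.9L_A,$$
a contradiction. This proves the first assertion.

Now let $u$ be outward and let $y\in N$ be nearest to $u$. By Lemma 3(a), $d_B(u,y)\le0.6L_B$ for all $B$. Since $D+C\le0.1\ell$, the point $y$ is visible from $x$, and (3) gives the bound on $h(u)$. Finally, every point of $[x,u]$ is within $D$ of $u$. ∎

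The next lemma joins outward points by going the long way round a relator.

**Lemma 7.** *Let $x^{-1}x'\in S$ and let $u$ be outward at $x$. Then there is a point $u'$ outward at $x'$ such that $\bar u$ and $\bar u'$ are joined in $Y$ by a path of length at most $L+O(1)$ on which $h\ge h(x)+D-O(1)$.*

*Proof.* Two outward points at $x'$ have Gromov product at most $K$ at $x'$. So one of them, $u'$, satisfies $(u|u')_{x'}\le K+\delta$. Hence $[u,u']$ passes within $O(1)$ of $x'$.

Since $u^{-1}u'\in W$, (A3) gives an axis $A$ passing within $\kappa$ of $u$ and $u'$. As $D$ is small compared with $\ell$, the arc of $A$ between these places is geodesic. We can therefore parametrize $A$ so that
$$\alpha(-D)\approx u,\qquad \alpha(0)\approx x\approx x',\qquad \alpha(D)\approx u'.$$
The points $\alpha(-D)$ and $\alpha(L_A-D)$ have the same image in $Y$. So it suffices to prove the height bound at each vertex $z$ of $\alpha([D,L_A-D])$.

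Let $y\in N$ be nearest to $z$. Translate the pair $(z,y)$ by an element of $H_A$ so that $\pi_A(y)$ contains a point $\alpha(t)$ with $|t|\le L_A/2$. This preserves $h(z)$. The parameter of $z$ still has absolute value at least $D$, so $d(\alpha(0),z)\ge D$.

We have $d_A(\alpha(0),y)\le L_A/2+C$. For $B\ne A$, (A2) and Lemma 3(a) give
$$d_B(\alpha(0),y)\le d_B(\alpha(0),z)+d_B(z,y)\le\theta+0.6L_B .$$
Hence $y$ is visible from both $x$ and $x'$, and (3) applies to both $u$ and $u'$.

By (2), $d(y,\alpha(s))=d(y,A)+|s-t|+O(1)$ for $|s|\le D$. So the two instances of (3) read
$$|\pm D-t|\ge D+|t|-O(1).$$
Choosing the sign of $t$ gives $\min\{D,|t|\}=O(1)$. Since $D$ is large, $t=O(1)$, and so $\alpha(t)\approx x$. By (2) again,
$$h(z)=d(y,z)\ge d(y,\alpha(t))+d(\alpha(t),z)-C\ge h(x)+D-O(1).\qquad∎$$

**Proposition 8.** *There are a continuous map $\Phi:Y\to Y$ and a constant $M$ such that*
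$$h(\Phi p)\ge h(p)+1\quad\text{and}\quad d(p,\Phi p)\le M\qquad\text{for all }p\in Y. \tag{5}$$

*Proof.* Choose an outward point $u(x)$ at each vertex $x$, equivariantly under $N$, and set $\Phi(\bar x)=\overline{u(x)}$.

Given an edge of $Y$, lift it to an edge $[x,x']$ and put $u=u(x)$ and $u'=u(x')$. The geodesic $[u,u']$ lies within $2\delta$ of $[u,x]\cup[x,x']\cup[x',u']$. So $h\ge h(x)-O(1)$ on it, by Lemma 6.

Let $a_0,\dots,a_m$ be the sequence that (APC) provides for $[u,u']$. Then $h(a_j)\ge h(x)-O(1)$ for all $j$. Moreover, $a_0\approx u$ and $a_m\approx u'$ have height at least $h(x)+D-O(1)$.

Choose $u_0$ outward at $a_0$. Lemma 7 successively gives points $u_j$ outward at $a_j$, together with paths from $\bar u_{j-1}$ to $\bar u_j$. Complete these, using images of geodesics at the two ends, to a path
$$\bar u\to\bar a_0\to\bar u_0\to\bar u_1\to\cdots\to\bar u_m\to\bar a_m\to\bar u'.$$
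By Lemmas 6 and 7, its height is everywhere at least $h(x)+D-O(1)$. This is at least $h(x)+2$ because $D$ is large. The path also stays within $L+4D+O(1)$ of $\bar x$.

Let $\Phi$ traverse this path on the middle third of the edge and be constant on each outer third. Then $\Phi$ is continuous, even at vertices of infinite valence, and satisfies (5). ∎

## 5. Retracting onto the boundary

**Proposition 9.** *Let $Y$ be any geodesic hyperbolic space, and let $h$ be the distance to a basepoint. If a continuous map $\Phi:Y\to Y$ satisfies (5), then $\partial Y$ is linearly connected.*

*Proof.* Gromov products are taken at the basepoint, and constants implicit in $\lesssim$ may depend on $Y$ and $M$.

Fix a small $\varepsilon>0$. There is a symmetric function $\rho$ on pairs of points of $Y\cup\partial Y$ that satisfies the triangle inequality and is comparable to $e^{-\varepsilon(\cdot|\cdot)}$ [V, §5]. It restricts to a visual metric on $\partial Y$. Every other visual metric is comparable to a power of this one, so it suffices to treat $\rho$.

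By (5), $(\Phi^jp\,|\,\Phi^{j+1}p)\ge h(p)+j-M$. Summing a geometric series shows that $\Phi^jp$ converges to a point $\Psi(p)\in\partial Y$, and that
$$\rho(\Phi^jp,\Psi(p))\lesssim e^{-\varepsilon(h(p)+j)}\qquad(j\ge0). \tag{6}$$

The map $\Psi:Y\to\partial Y$ is continuous. Indeed, given $p$ and $j$, all $q$ near $p$ satisfy $d(\Phi^jp,\Phi^jq)\le1$. Then (5) and (6) give $\rho(\Psi(p),\Psi(q))\lesssim e^{-\varepsilon j}$.

For $\zeta\in\partial Y$ we have $(p|\zeta)\le h(p)$. So (6) with $j=0$ gives
$$\rho(\Psi(p),\zeta)\lesssim\rho(p,\zeta). \tag{7}$$

Join distinct points $\xi,\eta\in\partial Y$ by a continuous quasi-geodesic $c:\mathbb R\to Y$ whose constants depend only on $Y$. Such lines exist without properness; see [MT18, §2]. Any point $z$ on a geodesic $[x,y]$ satisfies $(z|x)\ge(x|y)$. By the Morse lemma, it follows that $\rho(c(t),\xi)\lesssim\rho(\xi,\eta)$ for all $t$.

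By (7), $\Psi\circ c$ extends continuously to a path $[-\infty,\infty]\to\partial Y$ from $\xi$ to $\eta$, and this path has diameter $\lesssim\rho(\xi,\eta)$. ∎

Theorem 1 follows from Corollary 5 and Propositions 8 and 9, once Proposition 2 is proved.

## 6. Random relators: proof of Proposition 2

Recall that $E(G)=1$. Put $\gamma_i=[o,w_i]$. We use the following published facts.

- **(P1)** [MT18, Theorem 1.1] A random walk with an admissible step distribution converges almost surely to a point of $\partial X$, and the law of the limit is stationary.
- **(P2)** [MT18, Theorem 1.4] There is $\lambda>0$ such that a.a.s. every $w_i$ has stable translation length at least $\lambda n$.
- **(P3)** (The matching estimates of [MT21], in the form of [AH, Lemmas 2.13 and 2.14].) For all $\beta,\sigma>0$, the following holds a.a.s. If $I$ is a subsegment of $\gamma_i$ of length at least $\beta n$, and $gI$ lies in the $\sigma$-neighbourhood of $\gamma_j$ for some $g\in G$, then $i=j$ and $g=1$.

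**Proof of (A1).** By (P2), $\ell\ge\lambda n$ a.a.s.

**Proof of (A2).** Let $p$ be a projection of $o$ to the axis of $w_i$. By (2), the arc from $p$ to $w_ip$ lies within $O(1)$ of $\gamma_i$. So every axis is a concatenation of *periods*, each lying within $O(1)$ of some $g\gamma_i$ with $g$ in the coset that labels the axis.

Put $\beta=\lambda/1000$ and suppose $\operatorname{diam}\pi_A(B)>\ell/200\ge5\beta n$. By (2), an arc of $A$ of length at least $5\beta n$ lies within $O(1)$ of $B$. Take five points on it spaced $\lceil\beta n\rceil$ apart. They lie in at most two periods of $A$, and by (1) their projections lie in at most two periods of $B$. So two of the five share both periods.

Hence a subsegment of some $g\gamma_i$, of length at least $\beta n/2$, lies within $O(1)$ of some $g'\gamma_j$, where $g\langle w_i\rangle$ labels $A$ and $g'\langle w_j\rangle$ labels $B$. By (P3), $i=j$ and $g=g'$. Thus $A=B$.

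**Proof of (A3).** Since $W$ is finite, it suffices to treat one $g\in W$, with bounds $O(1)$ independent of $g$ and depending only on $X$.

It is enough to find a conjugate $v$ of $w_1$ with
$$(v^{-1}|v)_o=O(1)\quad\text{and}\quad(v^{-1}|v)_g=O(1). \tag{8}$$
Indeed, let $A$ be an axis with $H_A=\langle v\rangle$. Since $d_A(o,v^{\pm1})\ge L_A$, Lemma 3(c) gives $d(o,A)=O(1)$. As $v$ preserves $A$, the geodesic $[v^{-1},v]$ lies within $O(1)$ of $A$. By (8), so does $g$.

Fix distinct points $\zeta_1,\zeta_2\in\partial X$, independently of $g$. By hyperbolicity, some $\xi^-\in\{\zeta_1,\zeta_2\}$ has $(\xi^-|g)_o=O(1)$, and some $\xi^+\in\{g\zeta_1,g\zeta_2\}$ has $(\xi^-|\xi^+)_g=O(1)$. The triangle inequality gives $(a|b)_o\le(a|g)_o+(a|b)_g$ for all $a,b$, so also $(\xi^-|\xi^+)_o=O(1)$. Thus $\xi^\pm$ have open neighbourhoods $U^\pm$ in $X\cup\partial X$ such that
$$(a|b)_o=O(1)\quad\text{and}\quad(a|b)_g=O(1)\qquad\text{for }a\in U^-,\ b\in U^+. \tag{9}$$

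Let $\nu^+$ and $\nu^-$ be the limit laws in (P1) for $\mu_1$ and for its reflection $s\mapsto\mu_1(s^{-1})$. By stationarity and admissibility, their supports are $G$-invariant. Every orbit in $\partial X$ is dense, as the action is cobounded and non-elementary. So $q:=\nu^-(U^-)\,\nu^+(U^+)>0$.

Write $w_1=s_1\cdots s_n$ as the product of its steps. Fix an integer $J\ge1$ and put $m=\lfloor n/(2J)\rfloor$. For $j=m,3m,\dots,(2J-1)m$, set
$$v_j=s_{j+1}\cdots s_n\,s_1\cdots s_j,\qquad v_j^+=s_{j+1}\cdots s_{j+m},\qquad v_j^-=s_j^{-1}\cdots s_{j-m+1}^{-1}.$$
Each $v_j$ is conjugate to $w_1$. The $2J$ elements $v_j^\pm$ use disjoint blocks of steps, so they are independent. By (P1), with probability at least $1-(1-q)^J-o(1)$, some $j$ satisfies $(v_j^-,v_j^+)\in U^-\times U^+$.

The elements $v_j^+$ and $v_j$ are the positions at times $m$ and $n$ of a $\mu_1$-walk. The same holds for $v_j^-$ and $v_j^{-1}$ with the reflected measure. So by (P1), both $(v_j^+|v_j)_o$ and $(v_j^-|v_j^{-1})_o$ tend to infinity in probability, as do the corresponding products based at $g$.

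By hyperbolicity and (9), some $v_j$ therefore satisfies (8) with probability at least $1-(1-q)^J-o(1)$. Since $J$ is arbitrary, (A3) holds a.a.s. This proves Proposition 2, and with it Theorem 1. ∎
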